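\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Hyperbolic Area and Weighted Composition Operators]{De Branges-Rovnyak Spaces, Hyperbolic Area, and Sharp Bounds for Weighted Composition Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jury proved that a weighted composition operator is a contraction of $H^2$ if its weight lies in the unit ball of the de Branges-Rovnyak space of its symbol. We prove that such an operator, and indeed every contractive weighted composition operator on $H^2$, decreases the hyperbolic area integral of $\Phi(|h|^2(1-|z|^2))$ whenever $\Phi(e^t)$ is increasing and convex. As a corollary we obtain sharp norm estimates on the weighted Bergman spaces of every real order, and the reverse estimates in the Dirichlet range. Kulikov's contractive embedding of Hardy spaces into Bergman spaces is the case of a constant symbol. We also describe the contractive weights exactly, and answer Jury's density question for every symbol.
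\end{abstract}
\maketitle

An analytic self-map $b$ of the unit disk $\D$ and an analytic function $f$ on $\D$ determine the \emph{weighted composition operator} $T_fC_b:h\mapsto f\cdot(h\circ b)$. For $\alpha>0$ let $A^2_\alpha$ be the Hilbert space with reproducing kernel $(1-\overline wz)^{-\alpha}$, and write $\|\cdot\|_\alpha$ for the norm of a function in it or of an operator on it. When $\alpha=1$ this is the Hardy space $H^2$, and we omit the subscript. When $\alpha>1$ it is a weighted Bergman space:
$$
\|g\|_\alpha^2=(\alpha-1)\int_\D|g|^2\rho^\alpha\,d\mu,\qquad \rho(z)=1-|z|^2,\qquad d\mu=\frac{dA}{\pi\rho^2}.
$$
The measure $\mu$ is hyperbolic area. The \emph{de Branges-Rovnyak space} $H(b)$ has the reproducing kernel
$$
k^b_w(z)=k^b(z,w)=\frac{1-\overline{b(w)}b(z)}{1-\overline wz},
$$
and Jury \cite{Jury} proved that
\begin{equation}\label{E:jury}
\|T_fC_b\|\leq\|f\|_{H(b)}.
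\end{equation}
For integer $\alpha$ he obtained a similar estimate on $A^2_\alpha$ from the positivity of $(k^b)^\alpha$; it gives in particular $\|T_{f^\alpha}C_b\|_\alpha\leq\|f\|_{H(b)}^\alpha$. This method, like its later versions \cite{KMS}, is not available for other values of $\alpha$. Already for $b(z)=z^2$ the kernel $(k^b)^\alpha=(1+\overline wz)^\alpha$ is positive only when $\alpha$ is an integer.

In this note we show that \eqref{E:jury} is a limiting case of a family of inequalities for hyperbolic area integrals, and that the whole family holds as soon as $T_fC_b$ is a contraction of $H^2$. It follows that for zero-free $f$
\begin{equation}\label{E:power}
\|T_{f^\alpha}C_b\|_\alpha\leq\|T_fC_b\|^\alpha\leq\|f\|_{H(b)}^\alpha\qquad\text{for all real }\alpha\geq1,
\end{equation}
and that the first inequality is reversed when $0<\alpha<1$. In particular $\|C_b\|_\alpha\leq\|C_b\|^\alpha$ for $\alpha\geq1$. Earlier comparisons between the norms $\|C_b\|_\alpha$ are due to Hammond and Patton \cite{HP}. On the half-plane, Elliott and Wynn \cite{EW} passed from integer to real orders for unweighted operators by interpolation. When $b=0$, the first inequality in \eqref{E:power} reads $\|f^\alpha\|_\alpha\leq\|f\|^\alpha$. This was conjectured by Pavlovi\'c and by Brevig, Ortega-Cerd\`a, Seip and Zhao, and proved by Kulikov \cite{Kulikov}. Its reversal for $\alpha<1$ is due to Llinares \cite{Llinares}.

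We write $k_w(z)=k(z,w)=(1-\overline wz)^{-1}$, and $m$ for normalized arc length on the unit circle $\T$. If $T_fC_b$ is bounded on $H^2$, its adjoint sends $k_z$ to $\overline{f(z)}k_{b(z)}$, and so
\begin{equation}\label{E:pointwise}
|f(z)|^2\leq\|T_fC_b\|^2\,k^b(z,z)=\|T_fC_b\|^2\,\frac{\rho(b(z))}{\rho(z)}.
\end{equation}
The symbol $\Delta$ denotes the distributional Laplacian \emph{divided by} $4\pi$, so that $\Delta\log\rho=-\mu$; Green functions are normalized accordingly. In the coordinates $x=1/\rho(z)\in[1,\infty)$ and $\zeta=z/|z|$ we have $d\mu=dx\,dm(\zeta)$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\begin{thm}\label{T:main}
Let $b:\D\to\D$ and $f:\D\to\mathbb C$ be analytic. The following are equivalent.
\begin{itemize}
\item[(a)] There is an analytic map $F$ from $\D$ to the closed unit ball of $H(b)$ such that $f(z)=\langle F(b(z)),k^b_z\rangle_{H(b)}$ for all $z\in\D$.
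\item[(b)] $T_fC_b$ is a contraction of $H^2$.
\item[(c)] We have
\begin{equation}\label{E:main}
\int_\D\Phi\big(|f|^2(v\circ b)\rho\big)\,d\mu\leq\int_\D\Phi(v\rho)\,d\mu
\end{equation}
whenever $v\geq0$ is continuous on $\D$ with $\log v$ subharmonic, and $\Phi$ is continuous and nondecreasing on $[0,\infty)$ with $\Phi(0)=0$ and $\Phi(e^t)$ convex.
\end{itemize}
In particular \eqref{E:main} holds for every $f$ with $\|f\|_{H(b)}\leq1$.
\end{thm}

Jury's theorem is the implication (a)$\Rightarrow$(b) for constant $F$. The equivalence of (a) and (b) is an application of the standard realization argument behind Leech's theorem \cite[Chapter 8]{AM}; compare Shimorin \cite{Shimorin}. The substance of the theorem is the implication (b)$\Rightarrow$(c), which we prove after two corollaries.

\begin{proof}[Proof that \textup{(a)}$\Leftrightarrow$\textup{(b)} and \textup{(c)}$\Rightarrow$\textup{(b)}]
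Since $k(z,w)=k(b(z),b(w))k^b(z,w)$, the map $k_z\mapsto k_{b(z)}\otimes k^b_z$ extends to an isometry $V$ of $H^2$ into $H^2\otimes H(b)$. If (a) holds, then $T_fC_bh=V^*(hF)$, which gives (b).

If (b) holds, then $k(z,w)-\overline{f(w)}f(z)k(b(z),b(w))$ is a positive kernel, so it equals $\langle l_w,l_z\rangle$ for some vectors $l_w$ in a Hilbert space $L$. Multiplying by $1-\overline{b(w)}b(z)$, we get
$$
\langle k^b_w,k^b_z\rangle+\overline{b(w)}b(z)\langle l_w,l_z\rangle=\overline{f(w)}f(z)+\langle l_w,l_z\rangle.
$$
Hence there is a contraction $(V_{ij}):H(b)\oplus L\to\mathbb C\oplus L$ sending $(k^b_w,\overline{b(w)}l_w)$ to $(\overline{f(w)},l_w)$ for all $w$. Its transfer function $\Theta(\zeta)=V_{11}+\zeta V_{12}(I-\zeta V_{22})^{-1}V_{21}$ is contractive on $\D$, and eliminating $l_w$ gives $\Theta(\overline{b(w)})k^b_w=\overline{f(w)}$. Thus $F(\zeta)=\Theta(\overline\zeta)^*1$ satisfies (a).

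Finally assume (c), and take $\Phi(s)=s^\alpha$ and $v=|h|^2$, with $\alpha>1$ and $h$ a polynomial. Since circular means increase,
$$
(1-r^2)^{\alpha-1}\int_\T|(T_fC_bh)(r\zeta)|^{2\alpha}\,dm\leq(\alpha-1)\int_\D|h|^{2\alpha}\rho^\alpha\,d\mu
$$
for $0<r<1$. Letting $\alpha\to1$ and then $r\to1$ gives $\|T_fC_bh\|\leq\|h\|$.
\end{proof}

\begin{cor}\label{C:bergman}
Let $T_fC_b$ be bounded on $H^2$. For all $\alpha>1$, all $p>0$ and all analytic $g$,
$$
\int_\D|f|^{2\alpha}|g\circ b|^p\rho^\alpha\,d\mu\leq\|T_fC_b\|^{2\alpha}\int_\D|g|^p\rho^\alpha\,d\mu.
$$
If $f$ has no zeros, then \eqref{E:power} holds, with equality throughout when $f=k^b_w$, and
$$
\|T_{f^\alpha}C_b\|_\alpha\geq\|T_fC_b\|^\alpha\qquad\text{for }0<\alpha<1.
$$
\end{cor}
\begin{proof}
For the first assertion, rescale $f$ and take $\Phi(s)=s^\alpha$ and $v=|g|^{p/\alpha}$ in \eqref{E:main}. The case $p=2$, together with \eqref{E:jury}, is \eqref{E:power}. As in \eqref{E:pointwise} we have $\|T_{f^\alpha}C_b\|_\alpha^2\geq|f(w)|^{2\alpha}/k^b(w,w)^\alpha$, which gives equality for $f=k^b_w$.

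For $\alpha<1$ we use analytic continuation in $\alpha$, as in \cite{BKSZ}. Dilations are contractive on $A^2_\alpha$ and tend strongly to the identity on $H^2$, so we may replace $f(z)$ and $b(z)$ by $f(rz)$ and $b(rz)$. Then $W=T_fC_b$ is compact on $H^2$. Normalize it so that $\|W\|=1$, choose a unit vector $h$ with $W^*Wh=h$, and put $h_1=Wh$. The formula
$$
h(w)=\int_\T\frac{h_1\overline f}{1-w\overline b}\,dm
$$
shows that $h$ is analytic on $\overline\D$. For polynomials $\phi$ we have $\int\phi|h|^2dm=\langle W(\phi h),h_1\rangle=\int(\phi\circ b)|h_1|^2dm$. So on $\T$ the function $|h|^2$ is an average of Poisson kernels, and is therefore positive. Nor can $h$ vanish in $\D$, since dividing it by a Blaschke factor would increase $\|Wh\|$. Thus $h$ and $h_1$ are analytic and zero-free on $\overline\D$.

Put $\Lambda_h(t)=\int\log^+(|h|^2\rho/t)\,d\mu$. In the coordinates $(x,\zeta)$ we have $\log|h(z)|=\log|h(\zeta)|+O(1/x)$, and the integrand vanishes for $x>C/t$. Integrating in $x$ gives $\Lambda_h(t)=\|h\|^2/t+O(\log(1/t))$ as $t\to0$, and likewise for $h_1$. Hence $\Lambda_h-\Lambda_{h_1}=O(\log(1/t))$. This difference vanishes for large $t$, and it is nonnegative by Theorem~\ref{T:main}. For $\alpha>1$, Fubini's theorem gives
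$$
\|h^\alpha\|_\alpha^2-\|h_1^\alpha\|_\alpha^2=\alpha^2(\alpha-1)\int_0^\infty\big(\Lambda_h(t)-\Lambda_{h_1}(t)\big)t^{\alpha-1}\,dt.
$$
The right side is real-analytic for $\alpha>0$. So is the left, because the Taylor coefficients of $h^\alpha$ and $h_1^\alpha$ are entire in $\alpha$ and decay geometrically, locally uniformly in $\alpha$. The identity therefore persists for $0<\alpha<1$, where it gives $\|T_{f^\alpha}C_bh^\alpha\|_\alpha=\|h_1^\alpha\|_\alpha\geq\|h^\alpha\|_\alpha$.
\end{proof}

Condition (a) also settles the question with which \cite{Jury} ends.

\begin{cor}\label{C:density}
The span of $H^\infty\cdot H(b)$ is dense, for the norm $f\mapsto\|T_fC_b\|$, in the space of all $f$ for which $T_fC_b$ is bounded on $H^2$ if and only if $\sup|b|<1$ or $b$ is a finite Blaschke product.
\end{cor}
\begin{proof}
If $\sup|b|<1$, then $H(b)=H^2$ as sets. If $b$ is a finite Blaschke product, then $k^b(z,z)$ is bounded, so by \eqref{E:pointwise} every admissible $f$ lies in $H^\infty=H^\infty\cdot k^b_0$.

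In all other cases there are points $z_n$ with $|b(z_n)|\to1$ and $k^b(z_n,z_n)\to\infty$. For if not, there is an $r<1$ such that $\rho\circ b\leq C\rho$ wherever $|b|\geq r$. The set $\{|b|=r\}$ is then compact, so on an annulus adjacent to $\T$ either $|b|<r$, or else $|b|>r$ and $|b|\to1$ uniformly. These are the two excluded cases.

Pass to a subsequence for which $(b(z_n))$ is interpolating, and choose $\phi_n\in H^\infty$ with $\phi_n(b(z_j))=\delta_{nj}$ and $\sum|\phi_n|$ bounded \cite[Chapter VII]{Garnett}. Let $e_n=k^b_{z_n}/k^b(z_n,z_n)^{1/2}$, $F=\sum\phi_ne_n$ and $f(z)=\langle F(b(z)),k^b_z\rangle$. Then $T_fC_b$ is bounded and $f(z_n)=k^b(z_n,z_n)^{1/2}$. The kernels $k^b_w$ are bounded functions with dense span in $H(b)$, so $e_n\to0$ weakly. Hence $g(z_n)=o(k^b(z_n,z_n)^{1/2})$ for every $g$ in the span of $H^\infty\cdot H(b)$, and \eqref{E:pointwise} gives $\|T_{f-g}C_b\|\geq1$.
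\end{proof}

We turn to the implication (b)$\Rightarrow$(c). Kulikov's proof for constant $b$ follows Nicola and Tilli \cite{NT} in applying the isoperimetric inequality to level sets, that is, in comparing each of them with a disk. For general $b$ we have to compare two domains, neither of which is a disk. We do this by expressing hyperbolic area through the singular values of a Hankel form, which cannot increase when the form is pulled back by a contraction.

By a \emph{chart} we mean a pair $(X,\tau)$ of the following kind. The set $X$ is a finite union of bounded plane domains with disjoint closures and smooth analytic boundaries. The map $\tau$ is analytic near $\overline X$ and injective on $X$, and $\tau(\overline X)\subset\D$. We allow $\tau'$ to vanish on $\partial X$. Put
$$
\ell_X=\frac{|\tau'|}{1-|\tau|^2},\qquad ds=\frac{|dz|}{2\pi},\qquad\Gamma_X(g_1,g_2)=\frac1\pi\int_Xg_1g_2\,\ell_X^2\,dA.
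$$
Here $g_1,g_2$ belong to the algebra $A(X)$ of functions continuous on $\overline X$ and analytic in $X$. Let $\mathcal H_X$ be the closure of $A(X)$ in $L^2(\partial X,\ell_X\,ds)$.

\begin{lem}\label{L:area}
The bilinear form $\Gamma_X$ is bounded on $\mathcal H_X$. The positive operator $B_X$ defined by $\langle B_Xg,g\rangle=\|\Gamma_X(g,\cdot)\|^2$ is compact, its eigenvalues $\beta_j$ are less than $1$, and
$$
\mu(\tau(X))=\sum_j\frac{\beta_j}{1-\beta_j}.
$$
\end{lem}
\begin{proof}
We may assume that $X$ is connected. Let $H^2(X)$ be the closure of $A(X)$ in $L^2(ds)$, let $P$ be the orthogonal projection onto it, and let $T_a$ be the Toeplitz operator $G\mapsto P(aG)$. We use two classical facts, for which see \cite{Bell}. First, $H^2(X)$ is its own annihilator for the pairing $\int_{\partial X}G_1G_2\,dz$. Second, the Cauchy integral defines a bounded projection $\mathcal C$ onto $H^2(X)$, and $\mathcal C^*-\mathcal C$ has a smooth kernel (the Kerzman-Stein theorem).

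The winding number of $\tau'$ along a smooth Jordan curve in $X$ is a difference of two turning numbers, and hence is even. So $\sqrt{\tau'}\in A(X)$. The space $\sqrt{\tau'}A(X)$ is dense in $H^2(X)$. Indeed it contains $\tau'A(X)$, and each of the finitely many zeros $\zeta\in\partial X$ of $\tau'$ can be removed, because $(z-\zeta)/(z-\zeta')\to1$ boundedly a.e.\ as $\zeta'\to\zeta$ along the outer normal. Put
$$
d=1-|\tau|^2,\qquad a=\overline\tau/d,\qquad T=T_\tau,\qquad M=T_{1/d}.
$$
The map $g\mapsto G=g\sqrt{\tau'}$ then identifies $\mathcal H_X$ with $H^2(X)$, renormed by $\langle MG,G\rangle$. By Stokes' theorem $\Gamma_X$ becomes the bounded form $\frac1{2\pi i}\int_{\partial X}aG_1G_2\,dz$, and by duality
$$
\|\Gamma_X(G,\cdot)\|^2=\min_{N\in H^2(X)}\int_{\partial X}|aG-N|^2\,d\cdot ds.
$$
Now $|G|^2/d-d\,|aG-N|^2=|G+\tau N|^2-|N|^2$ pointwise. Since $\|T\|<1$, completing the square gives, with norms in $L^2(ds)$,
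\begin{align*}
\langle M(I-B_X)G,G\rangle&=\max_N\big(\|G+TN\|^2-\|N\|^2\big)\\
&=\|G\|^2+\langle(I-T^*T)^{-1}T^*G,T^*G\rangle\\
&=\langle(I-TT^*)^{-1}G,G\rangle.
\end{align*}
Thus $I-B_X$ is positive and invertible on $\mathcal H_X$, with inverse $(I-TT^*)M$. Since $M-T^*MT=I$ and $T^*M=T_a$, we obtain
$$
B_X(I-B_X)^{-1}=(I-TT^*)M-I=T_aT-TT_a.
$$

It remains to compute the trace of this commutator. It is the restriction to $H^2(X)$ of $(P\tau-\tau P)a$, an operator on $L^2(ds)$ with range in $H^2(X)$. The operator $P-\mathcal C=P(\mathcal C^*-\mathcal C)$ is of trace class, and $a$ commutes with $\tau$. So replacing $P$ by $\mathcal C$ changes $(P\tau-\tau P)a$ by a trace class operator of trace zero. Finally $(\mathcal C\tau-\tau\mathcal C)a$ has the smooth kernel
$$
\frac1{2\pi i}\,\frac{\tau(\zeta)-\tau(z)}{\zeta-z}\,a(\zeta)\,d\zeta.
$$
It is therefore of trace class, with trace $\frac1{2\pi i}\int_{\partial X}a\tau'\,d\zeta=\mu(\tau(X))$.
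\end{proof}

The last computation is a case of the Helton-Howe formula \cite{HH}. If $A=\mu(\tau(X))$ and $L=\int\ell_X\,ds$, testing $\Gamma_X$ on constants shows that the largest $\beta_j$ is at least $A^2/L^2$. So the lemma contains the hyperbolic isoperimetric inequality $L^2\geq A+A^2$. The idea of deriving isoperimetric inequalities from Toeplitz commutators is due to Khavinson \cite{Khavinson}; see also \cite{BFL}.

The two domains to be compared will come from an extremal problem. In the next two lemmas we assume that
\begin{equation}\label{E:standing}
\begin{gathered}
f\text{ and }b\text{ are analytic on }\overline\D,\qquad f\neq0\text{ and }|b|<1\text{ on }\overline\D,\\
b\text{ is not constant},\qquad\|T_fC_b\|^2<\lambda<1,
\end{gathered}
\end{equation}
where $\lambda$ is a fixed number. For fixed $f\in H^2$, the operator $T_fC_b$ depends continuously on $b$ in the open unit ball of $H^\infty$, since
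\begin{equation}\label{E:continuity}
\|T_fC_b-T_fC_{b_1}\|^2\leq\|f\|^2\sum_{n\geq1}\sup_\D|b^n-b_1^n|^2.
\end{equation}
Put $u=|f|^2\rho/(\rho\circ b)$. Then $u<\lambda$ by \eqref{E:pointwise}, and $u\to0$ at $\T$. Let $\K$ be the set of nonnegative $\psi\in L^1(\mu)$ for which $\psi-\log\rho$ is subharmonic. For $\psi\in\K$ define
$$
\widehat\psi=\psi\circ b+\log u,\qquad J(\psi)=\int_\D\widehat\psi^{\,+}\,d\mu-\lambda\int_\D\psi\,d\mu.
$$
Our aim is to prove that $J\leq0$.

\begin{lem}\label{L:exist}
The functional $J$ attains its supremum on $\K$.
\end{lem}
\begin{proof}
By \eqref{E:continuity} there is an $R$ with $\sup|b|<R<1$ and $\lambda_1:=\|T_fC_{b/R}\|^2<\lambda$. Let $\psi\in\K$, $q=\psi-\log\rho\geq0$ and $x_0=1/(1-R^2)$. For every constant $t$, the circular means of $(q-t)^+$ increase with the radius. Hence, for any $\epsilon>0$,
\begin{align*}
\int_\D\psi\,d\mu&\geq\int_\T\int_{x_0}^\infty(q(R\zeta)-\log x)^+\,dx\,dm\\
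&\geq\int_\T\big(e^{q(R\zeta)}-x_0(1+q(R\zeta))\big)\,dm
\geq(1-\epsilon)\int_\T e^{q(R\zeta)}\,dm-C,
\end{align*}
where $C$ depends only on $R$ and $\epsilon$. Let $h$ be the outer function with $|h(\zeta)|^2=e^{q(R\zeta)}$ on $\T$, so that $e^{q(Rz)}\leq|h(z)|^2$ in $\D$. The same monotonicity, applied to $q_1=q\circ b+\log|f|^2$, gives
$$
\int_\D\widehat\psi^{\,+}d\mu\leq\int_\T\int_0^\infty(q_1(\zeta)-\log x)^+dx\,dm=\int_\T e^{q_1}dm\leq\lambda_1\|h\|^2.
$$
Taking $\epsilon$ small, we conclude that $J(\psi)\leq C-c\int\psi\,d\mu$ on $\K$.

A maximizing sequence $\psi_n$ is therefore bounded in $L^1(\mu)$. The subharmonic functions $\psi_n-\log\rho\geq0$ are then locally uniformly bounded, so a subsequence converges a.e.\ to a subharmonic function $\psi-\log\rho$. By Fatou's lemma $\psi\in\K$ and $\int\psi\,d\mu\leq\liminf\int\psi_n\,d\mu$. The functions $\widehat\psi_n^{\,+}$ are uniformly bounded, vanish off a fixed compact set, and converge a.e.\ to $\widehat\psi^{\,+}$. Thus $\psi$ is a maximizer.
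\end{proof}

We next describe a maximizer. For an open set $O$ with $\overline O\subset\D$, let $\psi_O$ be the Green potential of $\mu$ in $O$, extended by zero and then replaced by its upper semicontinuous regularization. Exhausting $O$ by smooth sets shows that $\psi_O\in\K$. In $O$ we have $\psi_O>0$ and $\Delta\psi_O=-\mu$. Outside $O$ we have $\psi_O=0$, except on the polar set of irregular boundary points. The facts we use about irregular points and thin sets are in \cite[Chapters 6 and 7]{AG}.

We also need Sakai's regularity theorem \cite{Sakai}. Let $z_0$ be a non-isolated boundary point of an open set $\Omega$. Suppose that near $z_0$ there is a function $S$, analytic in $\Omega$ and continuous on $\overline\Omega$, with $S(z)=\overline z$ on $\partial\Omega$. The theorem says that near $z_0$ the set $\Omega$ is one of the following: one side of an analytic arc; one side of an arc which is analytic except for a cusp; two regions bounded by two tangent analytic arcs; or the complement of a subset of an analytic arc.

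\begin{lem}\label{L:structure}
Suppose that $\max J>0$. Then there is a chart $(X,\tau)$ such that, with $\Omega=\tau(X)$, the function $\psi=\psi_\Omega$ is continuous and maximizes $J$. The set $E=\{\widehat\psi>0\}$ is nonempty, $\overline E\subset\D$ and $b(\overline E)\subset\Omega$. Moreover
\begin{equation}\label{E:quadrature}
\int_E\phi\circ b\,d\mu=\lambda\int_\Omega\phi\,d\mu
\end{equation}
for every harmonic function $\phi$ on $\Omega$ such that $\phi\circ\tau$ extends continuously to $\overline X$.
\end{lem}
\begin{proof}
\emph{Step 1: construction of $\Omega$.} Let $\psi_0$ be a maximizer. Put $E=\{\widehat\psi_0>0\}$, a relatively compact set of positive area. Let $\sigma$ be the image of $\lambda^{-1}\mu|_E$ under $b$. Since $b$ is nonconstant and analytic on $\overline\D$, the measure $\sigma$ has a compactly supported density in $L^t$ for some $t>1$. By the Schwarz-Pick lemma, at almost every point $d\sigma/d\mu$ is either $0$ or at least $1/\lambda$.

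We form the partial balayage of $\sigma$ to $\mu$, as in \cite{GS}. Take the Green potential of $\sigma$ in the disk $\{1/\rho<x\}$, extend it by zero, and average over $N\leq x\leq2N$. For large $N$ this gives a compactly supported $U_1\geq0$ with $\Delta U_1\leq(C/N)\mu-\sigma\leq\mu-\sigma$. Now solve the obstacle problem in a disk $D_1$ with $\operatorname{supp}U_1\subset D_1$ and $\overline{D_1}\subset\D$; see \cite[Chapters 4 and 5]{Rodrigues}. The solution is the least nonnegative $U\in H^1_0(D_1)$ with $\Delta U\leq\mu-\sigma$. It belongs to $W^{2,t}$, so it is continuous, and $\Delta U=\mu-\sigma$ on $\{U>0\}$. Since $U\leq U_1$, we may extend $U$ by zero to $\D$. Almost everywhere on $\{U=0\}$ we have $\Delta U=0$, hence $d\sigma/d\mu\leq1$, and hence $d\sigma/d\mu=0$.

Let $\Omega$ be the set of points having a neighborhood in which $U>0$ a.e. This is an open set with $\overline\Omega\subset D_1$. It contains $\{U>0\}$ and differs from it by a null set, so
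$$
\Delta U=\mu|_\Omega-\sigma,\qquad U=0\text{ off }\Omega.
$$
By construction, every neighborhood of a point of $\partial\Omega$ meets $\D\setminus\Omega$ in a set of positive area.

For $\chi\in\K$, mollifying $U$ shows that $\int\chi\,\Delta U=\int U\Delta\chi$. With $J_0=\int_E\log u\,d\mu+\lambda\int U\,d\mu$, it follows that
$$
J(\chi)=J_0+\int_\D(\widehat\chi^{\,+}-1_E\widehat\chi)\,d\mu-\lambda\int_\D U\,(\Delta\chi+\mu)-\lambda\int_{\D\setminus\Omega}\chi\,d\mu.
$$
All three integrals are nonnegative. The first vanishes for $\chi=\psi_0$, so $\max J\leq J_0$. The second vanishes for $\chi=\psi_O$ when $\Omega\subset O\subset D_1$. For such $O$ we therefore have
\begin{equation}\label{E:enlarge}
\int_\D(\widehat\psi_O^{\,+}-1_E\widehat\psi_O)\,d\mu\leq\lambda\int_{O\setminus\Omega}\psi_O\,d\mu\leq C\mu(O\setminus\Omega).
\end{equation}
Taking $O=\Omega$, we find that $\psi=\psi_\Omega$ is a maximizer, that $\widehat\psi\geq0$ a.e.\ on $E$, and that $\widehat\psi\leq0$ a.e.\ off $E$. On $b^{-1}(\Omega)$ the function $\widehat\psi$ is real-analytic with $\Delta\widehat\psi=-\mu$, and elsewhere it is negative a.e. So its zero set is null. Changing $E$ by a null set, which does not affect $\sigma$, we may assume that $E=\{\widehat\psi>0\}$.

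\emph{Step 2: $\Omega$ has no irregular boundary points.} Suppose that $a$ is one. We shall see that filling in a small disk about $a$ contradicts \eqref{E:enlarge}. The point $a$ is an irregular boundary point of some component $\Omega_0$ of $\Omega$. We have $\sigma(\Omega_0)>0$, since otherwise $U$ would be subharmonic in $\Omega_0$ and hence zero there. So some component $D_0$ of $b^{-1}(\Omega_0)$ meets $E$. If $D_0\subset E$, then $D_0$ is relatively compact in $\D$, and $b$ maps it properly onto $\Omega_0$. This gives $\psi>\log(1/\lambda)$ on all of $\Omega_0$, which is impossible for a Green potential. Hence $\widehat\psi(z_0)=0$ for some $z_0\in D_0$. Let $g$ be the Green function of $\Omega_0$ with pole at $w_0=b(z_0)$.

Neither $g$ nor $\psi|_{\Omega_0}$ tends to $0$ at $a$, since it would then be a barrier. The regularized extension of $g$ by zero is subharmonic near $a$, as is $\psi-\log\rho$. So for some $c>0$ the complement of $\{z\in\Omega_0:g>c,\ \psi>c\}$ is thin at $a$. A plane set which is thin at $a$ misses arbitrarily small circles centered at $a$. Thus there are arbitrarily small disks $D$ about $a$ such that $\partial D\subset\Omega_0$ and $g,\psi>c$ on $\partial D$. Put
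$$
O=\Omega\cup D,\qquad K=D\setminus\Omega,\qquad\kappa=\mu(K)>0.
$$
The constants below do not depend on $D$.

By the minimum principle, $\psi_O$ and the Green function of $O$ with pole at $w_0$ both exceed $c$ on $D$. So the Green potential $p$ of $\mu|_K$ in $O$ satisfies $p(w_0)\geq c\kappa$. Comparison with the Green function of $\D$ gives $\sup p\leq C\kappa\log(1/\kappa)$. The function $\psi_O-\psi-c\,p/\sup p$ is bounded and harmonic in $\Omega$. Outside a polar set, its boundary values are nonnegative on $\partial\Omega\cap D$ and zero on the rest of $\partial\Omega$. It is therefore nonnegative, and $(\psi_O-\psi)(w_0)\geq c/\log(1/\kappa)$. By Harnack's inequality, on a fixed neighborhood of $z_0$,
$$
\widehat\psi_O\geq\widehat\psi+\eta,\qquad\eta=c/\log(1/\kappa).
$$
Since $\Delta\widehat\psi=-\mu$ near $z_0$, every small circle $|z-z_0|=r$ contains a point where $\widehat\psi\leq-r^2$. As $\widehat\psi$ is Lipschitz near $z_0$, we have $-Cr<\widehat\psi<0$ on a disk of radius $cr^2$ about that point. With $r=\eta/2C$, this disk contributes at least $c\eta^5$ to the left side of \eqref{E:enlarge}. Hence $(\log(1/\kappa))^{-5}\leq C\kappa$, which is false for small $D$.

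\emph{Step 3: the chart.} By Step 2, $\psi$ is continuous and vanishes off $\Omega$. So $E$ is open, and $b(\overline E)\subset\Omega$ because $\psi\circ b\geq\log(1/\lambda)$ on $\overline E$. In particular $\sigma=0$ near $\partial\Omega$. There $\Delta U$ is bounded, so $U$ is $C^1$, and since $U\geq0$ its gradient vanishes on $\partial\Omega$. The function
$$
Q=-\frac{\partial}{\partial z}(U+\log\rho)
$$
is analytic in $\Omega$ near $\partial\Omega$, and equals $\overline z/\rho$ on $\partial\Omega$. So $S=Q/(1+zQ)$ satisfies the hypothesis of Sakai's theorem at every boundary point. Isolated boundary points and the last of Sakai's alternatives are excluded by the definition of $\Omega$. By compactness, $\Omega$ has finitely many components, and each is bounded by finitely many nondegenerate continua.

Hence there is a conformal map $\tau$ onto $\Omega$ from a finite union $X$ of domains bounded by circles, with disjoint closures. As $z\to\partial X$, both $\operatorname{Im}(\tau+S\circ\tau)$ and $\operatorname{Re}(\tau-S\circ\tau)$ tend to $0$. By the reflection principle the functions $\tau\pm S\circ\tau$, and hence $\tau$, extend analytically across $\partial X$. Thus $(X,\tau)$ is a chart.

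Finally, $U\circ\tau$ and its gradient vanish on $\partial X$. So Green's formula on $X$ gives $\int_\Omega\phi\,\Delta U=0$ when $\phi\circ\tau$ is harmonic in $X$ and smooth on $\overline X$. This is \eqref{E:quadrature}, and the general case follows by uniform approximation.
\end{proof}

\begin{proof}[Proof that \textup{(b)}$\Rightarrow$\textup{(c)} in Theorem~\ref{T:main}]
We first assume \eqref{E:standing} and prove that $J\leq0$. Suppose not, and take $\psi$, $\Omega$, $E$ and $(X,\tau)$ from Lemma~\ref{L:structure}. Let $\phi$ be as in \eqref{E:quadrature}, with $\inf\phi>0$. For $\eta>0$ let $\chi$ equal $(\psi-\eta\phi)^+$ in $\Omega$ and $0$ elsewhere. Its support is a compact subset of $\Omega$, and in $\Omega$ the function $\chi-\log\rho$ is the maximum of two subharmonic functions. So $\chi\in\K$. From $J(\chi)\leq J(\psi)$ we get
$$
\int_E(\widehat\psi-\eta\,\phi\circ b)^+d\mu-\lambda\int_\Omega(\psi-\eta\phi)^+d\mu\leq\int_E\widehat\psi\,d\mu-\lambda\int_\Omega\psi\,d\mu.
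$$
By \eqref{E:quadrature} and the identity $y^+=y+(-y)^+$, this says that
\begin{equation}\label{E:second}
\int_E(\eta\,\phi\circ b-\widehat\psi\,)^+\,d\mu\leq\lambda\int_\Omega(\eta\phi-\psi)^+\,d\mu.
\end{equation}

The function $\psi\circ\tau$ is smooth on $\overline X$, and by Hopf's lemma its gradient does not vanish on $\partial X$. So the right side of \eqref{E:second} is $O(\eta^2)$. Taking $\phi=2$, we see that $\{0<\widehat\psi<\eta\}$ has area $O(\eta)$. This forces $\nabla\widehat\psi\neq0$ on $\partial E$. Indeed $\widehat\psi$ is real-analytic near $\overline E$, and its Hessian has negative trace. At a critical point on $\partial E$, the Morse lemma with a parameter would give analytic coordinates in which $\widehat\psi=-y_1^2+\theta(y_2)$, with $\theta(y)=O(y^2)$ and $\theta>0$ on some interval $(0,\delta]$. The area in question would then be at least
$$
c\int_{\{\theta>\eta\}}\big(\sqrt\theta-\sqrt{\theta-\eta}\,\big)\,dy\geq\frac{c\eta}2\int_{\{\theta>\eta\}}\frac{dy}{\sqrt\theta},
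$$
where $y$ ranges over $(0,\delta]$, and the last integral is unbounded as $\eta\to0$. Thus $E$, with the identity map, is also a chart.

Put $\omega_X=\frac12|\nabla(\psi\circ\tau)|$ on $\partial X$ and $\omega_E=\frac12|\nabla\widehat\psi|$ on $\partial E$. Let $\gamma=\tau^{-1}\circ b$, which maps $\overline E$ into $X$. For a continuous function $\varphi\geq0$ on $\partial X$, let $\mathcal P\varphi$ be its harmonic extension to $X$ composed with $\gamma$. Since $\Delta\psi=-\mu$ in $\Omega$ and $\Delta\widehat\psi=-\mu$ in $E$, Green's formula turns \eqref{E:quadrature} into
$$
\int_{\partial E}(\mathcal P\varphi)\,\omega_E\,ds=\lambda\int_{\partial X}\varphi\,\omega_X\,ds.
$$
As $(\mathcal P\varphi)^2\leq\mathcal P(\varphi^2)$, it follows that
\begin{equation}\label{E:omega}
\int_{\partial E}(\mathcal P\varphi)^2\,\omega_E\,ds\leq\lambda\int_{\partial X}\varphi^2\,\omega_X\,ds.
\end{equation}
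Multiplying \eqref{E:second} by $2/\eta^2$ and letting $\eta\to0$ gives
\begin{equation}\label{E:nu}
\int_{\partial E}(\mathcal P\varphi)^2\,\frac{\ell_E^2}{\omega_E}\,ds\leq\lambda\int_{\partial X}\varphi^2\,\frac{\ell_X^2}{\omega_X}\,ds,
\end{equation}
first for $\varphi>0$ and then by continuity for $\varphi\geq0$. We take the geometric mean of these two inequalities. For any positive continuous $\xi$ on $\partial X$ we have $(\mathcal P\varphi)^2\leq\mathcal P(\xi\varphi)\,\mathcal P(\varphi/\xi)$. The Cauchy-Schwarz inequality, \eqref{E:omega} and \eqref{E:nu} therefore give
$$
\int_{\partial E}(\mathcal P\varphi)^2\ell_E\,ds\leq\lambda\Big(\int_{\partial X}\xi^2\varphi^2\omega_X\,ds\Big)^{1/2}\Big(\int_{\partial X}\frac{\varphi^2\ell_X^2}{\xi^2\omega_X}\,ds\Big)^{1/2}.
$$
Choose $\xi^2=(\ell_X+\epsilon)/\omega_X$ and let $\epsilon\to0$. The right side tends to $\lambda\int\varphi^2\ell_X\,ds$.

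For $g\in A(X)$ we have $|g\circ\gamma|\leq\mathcal P|g|$. So $Vg=\lambda^{-1/2}g\circ\gamma$ defines a contraction from $\mathcal H_X$ to $\mathcal H_E$. By \eqref{E:quadrature},
$$
\Gamma_X(g_1,g_2)=\Gamma_E(Vg_1,Vg_2),
$$
and hence $B_X\leq V^*B_EV$. By the min-max principle, each eigenvalue of $B_X$ is at most the corresponding eigenvalue of $B_E$. Lemma~\ref{L:area} now gives $\mu(\Omega)\leq\mu(E)$. But \eqref{E:quadrature} with $\phi=1$ says that $0<\mu(E)=\lambda\mu(\Omega)$, and $\lambda<1$. This contradiction proves that $J\leq0$.

Now assume only (b), with $f\not\equiv0$. Replacing $f\in H^2$ by its outer factor preserves $\|T_fC_b\|$ and does not decrease $|f|$, so we may assume that $f$ has no zeros. For $0<r<1$ put $f_r(z)=rf(rz)$ and $b_r(z)=b(rz)+\epsilon_rz$. If $\epsilon_r=0$, then $\|T_{f_r}C_{b_r}\|\leq r$. So by \eqref{E:continuity} we can choose $\epsilon_r\to0$ in such a way that each pair $f_r,b_r$ satisfies \eqref{E:standing} for some $\lambda$. Let $v$ be as in (c). If $\psi=\log^+(v\rho)$ is $\mu$-integrable, then $\psi\in\K$, and $J(\psi)\leq0$ gives
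$$
\int_\D\log^+\big(|f_r|^2(v\circ b_r)\rho\big)\,d\mu\leq\int_\D\log^+(v\rho)\,d\mu.
$$
If $\psi$ is not integrable this is trivial. Letting $r\to1$ and using Fatou's lemma, we obtain \eqref{E:main} for $\Phi=\log^+$. Every $\Phi$ in (c) has the form $\Phi(s)=\int_{\mathbb R}\log^+(se^{-t})\,d\nu(t)$, where the positive measure $\nu$ is the second derivative of $\Phi(e^t)$. Applying the case just proved to $e^{-t}v$ and integrating against $\nu$ completes the proof.
\end{proof}

For constant $b$, Kulikov \cite{Kulikov} proved two further statements which we have not been able to extend to other symbols. The first is that the convexity of $\Phi(e^t)$ can be dropped. The second is that any two Bergman spaces in the scale can be compared directly. Our argument does not reach these, because it is the particular function $\log^+$ that produces the two weights in \eqref{E:omega} and \eqref{E:nu} whose geometric mean is hyperbolic length.

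\begin{ques}
If $T_fC_b$ is a contraction of $H^2$, does \eqref{E:main} hold for every nondecreasing $\Phi$ with $\Phi(0)=0$? For zero-free $f$, is $\|T_{f^\alpha}C_b\|_\alpha^{1/\alpha}$ a nonincreasing function of $\alpha$?
\end{ques}

\end{document}
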